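# LS algebras by elementary means: abelian quotients, the Gorenstein criterion and the Koszul property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirivì proved that the discrete LS algebra over a chain is the ring of invariants of a finite abelian group without pseudo-reflections. We give a proof in which the absence of pseudo-reflections is just the minimality of a common denominator. We also give direct proofs of the two accompanying theorems: the Gorenstein criterion, now over any field, and the Koszul property of all LS algebras. No structure theory of LS algebras, Gröbner bases or degenerations are used.

## 1. The theorems and what is new

Let $\sigma_0<\dots<\sigma_N$ be a chain with positive integer bonds $b_0,\dots,b_{N-1}$, and put $b_{-1}=b_N=1$. An *LS path*, or simply a *path*, is a vector $a\in\mathbb Q_{\ge0}^{N+1}$ such that

$$\ell_i(a):=b_i(a_0+\dots+a_i)\in\mathbb Z\qquad(0\le i\le N).\tag{1}$$

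The unit vectors $e_0,\dots,e_N$ are paths. The *discrete LS algebra* of the chain is the algebra of the additive monoid of paths. General LS algebras are defined in Section 2. A *pseudo-reflection* is a matrix of finite order whose fixed space is a hyperplane.

The main theorem of [C18] is the following.

**Theorem 1.** *Over $\mathbb C$, the discrete LS algebra of a chain of length $N$ is the ring of invariants of a finite abelian group $G\subseteq \mathrm{GL}_{N+1}(\mathbb C)$, acting on $\mathbb C[x_0,\dots,x_N]$, that contains no pseudo-reflection.*

That paper has two further principal results, and we prove them as well.

**Theorem 2.** *Let $M_i=\operatorname{lcm}(b_{i-1},b_i)$. An LS algebra over the chain, over any field, is Gorenstein if and only if $(1/M_0,\dots,1/M_N)$ is a path, that is,*

$$b_i\Big(\frac1{M_0}+\dots+\frac1{M_i}\Big)\in\mathbb Z\qquad(0\le i\le N).$$

**Theorem 3.** *Every LS algebra, over any poset with bonds and any field, is Koszul.*

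The statement in [C18, §7] displays the partial sums of $(1/M_i)_i$ in place of the vector itself. The condition above is the one its proof yields, and is the form given in [CCFL26].

### Previous proofs

Theorem 1 is proved in [C18, §6]. The most recent proof I know, by Chirivì, Costa Cesari, Fang and Littelmann [CCFL26, Theorem 5.1], uses the same method. One defines $G$ by generators and computes the eigenvalues of an arbitrary word in them. One then converts each equation "eigenvalue $=1$" into two congruences modulo adjacent bonds, and checks that the congruences for $N$ eigenvalues imply those for the remaining one.

Theorem 2 is proved over $\mathbb C$ in [C18, §7]. That proof uses Theorem 1, Watanabe's theorem on Gorenstein invariant rings, Stanley's Hilbert series criterion, and the Cohen–Macaulay and domain properties from [C00]. The discrete case is reproved from Watanabe's theorem in [CCFL26].

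The proof of Theorem 3 in [C18, §8] starts from the presentation of the algebra in [C00] and constructs a quadratic Gröbner basis, following Lakshmibai, Littelmann and Magyar. It then applies Fröberg's theorem on monomial algebras and Kempf's theorem on degenerations. Gröbner bases are also the method in [CCFL26, §6], for the discrete algebra of a chain, and in [CFL22b], for Seshadri stratifications of LS type.

### What is new

The contribution lies mainly in the proofs.

* **Theorem 1.** We define the exponents by minimality and the group as a stabilizer. The calculation with words and congruences disappears, and even the values of the exponents are not needed.
* **Theorem 2.** One direction is a triangular matrix and the other is an average. Beyond the definitions we use only two basic facts about Gorenstein rings. The restriction to $\mathbb C$ is removed.
* **Theorem 3.** We sort standard monomials by their last factor and apply the long exact sequence of Tor. This replaces the presentation, the Gröbner basis, and the theorems of Fröberg and Kempf. It also shows that the "Schubert quotients" of any LS algebra have linear resolutions.

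Several ingredients are known. The normalization in Section 3 is the elementary form of choosing primitive ray generators for a simplicial toric variety; compare [Cox95]. Formula (3) goes back to [C00], and Lemma 4 is essentially [CFL22a, Lemma 3.2]. The last induction in Section 5 is the Koszul filtration argument of Conca, Trung and Valla [CTV01]. Similar filtrations occur for Schubert varieties in [LS03] and for Hibi rings in [EHH15]. Everything we need from these sources is proved below.

## 2. Definitions

Let $S$ be a finite graded poset with a least and a greatest element. *Bonds* are positive integers attached to the covering relations, such that their gcd $\mathfrak b(\sigma,\tau)$ along a saturated chain from $\sigma$ to $\tau$ depends only on $\sigma$ and $\tau$.

A *path of degree $r\in\mathbb N$* is a function $a:S\to\mathbb Q_{\ge0}$ of total mass $r$, supported in a chain $\tau_0<\dots<\tau_k$, with

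$$\mathfrak b(\tau_j,\tau_{j+1})\,\big(a(\tau_0)+\dots+a(\tau_j)\big)\in\mathbb Z\qquad(0\le j<k).$$

The choice of chain is immaterial, because $\frac1b\mathbb Z\cap\frac1{b'}\mathbb Z=\frac1{\gcd(b,b')}\mathbb Z$. When $S$ is a chain, this is condition (1). There are finitely many paths of each degree. We write $\min a$ and $\max a$ for the ends of the support. The letters $p,q,\alpha,\beta$ denote paths of degree one.

A monomial $p_1\cdots p_r$ is *standard* if $\max p_h\le\min p_{h+1}$ for all $h$. The empty monomial $1$ is standard. Each path $a$ is the sum of the factors of exactly one standard monomial $[a]$, obtained by cutting its mass into consecutive units. The pieces are paths, since their partial sums are $0$, $1$, or partial sums of $a$ shifted by an integer.

Each linear extension of $S$ gives a total order on $\mathbb Q^S$, compatible with addition: $a\prec c$ if $a(\sigma)<c(\sigma)$ at the last $\sigma$ where they differ.

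An *LS algebra* over a field $K$ is a commutative graded $K$-algebra $A$, with an element $p\in A_1$ for each path $p$ of degree one, such that:

* **(A1)** The standard monomials form a basis of $A$.
* **(A2)** If the standard monomial $\alpha\beta$ occurs in the expansion of $qp$, then $q+p\preceq\alpha+\beta$ for every linear extension.
* **(A3)** If the supports of $q$ and $p$ lie in a common chain, then $[q+p]$ occurs in $qp$ with coefficient $1$.

Over a chain, $A$ is *discrete* if $qp=[q+p]$ always. This agrees with the description in Section 1, by the following sorting procedure. In a monomial with sum $a$, replace each consecutive pair $qp$ by $[q+p]$, going from left to right. The last factor is now the top unit of $a$. Repeating with the remaining factors, we reach $[a]$. So in the discrete algebra $[a][c]=[a+c]$.

## 3. Proof of Theorem 1

Let $M_i$ be the **least common denominator** of the $i$-th coordinates of all paths. It exists because $b_{i-1}b_ia_i\in\mathbb Z$ by (1). Write the monomials of $R=\mathbb C[x_0,\dots,x_N]$ as

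$$x^a:=x_0^{M_0a_0}\cdots x_N^{M_Na_N},\qquad a_i\in\tfrac1{M_i}\mathbb N .$$

The discrete algebra is the span $D$ of those $x^a$ for which $a$ is a path. Let $G$ be the group of **all diagonal matrices fixing $D$ pointwise**. It is abelian, and it is finite because $x_i^{M_i}\in D$ for every $i$.

For each $i$, the diagonal substitution $x^a\mapsto \exp\big(2\pi\sqrt{-1}\,\ell_i(a)\big)\,x^a$ lies in $G$. By (1), the polynomials fixed by all these substitutions are exactly those in $D$. Hence $R^G=D$.

A pseudo-reflection in $G$ would multiply one variable $x_i$ by a root of unity of order $d>1$ and fix the others. Then $d$ would divide $M_ia_i$ for every path $a$, including $a=e_i$. So $M_i/d$ would be a smaller common denominator, a contradiction. ∎

**Remark.** Although the proof does not need it, these $M_i$ are the numbers in Theorem 2:

$$M_i=\operatorname{lcm}(b_{i-1},b_i).\tag{2}$$

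Indeed, $a_i\in\frac1{b_{i-1}}\mathbb Z+\frac1{b_i}\mathbb Z$ by (1), so $M_i$ divides the lcm. Conversely, for $0\le j<N$ the path $\frac1{b_j}e_j+(1-\frac1{b_j})e_{j+1}$ shows that $b_j$ divides $M_j$ and $M_{j+1}$.

Our embedding is therefore the one in [C18]. So is our group, since by Galois theory a finite linear group is determined by its invariants.

## 4. Proof of Theorem 2

We use two basic facts about finitely generated commutative graded algebras with degree-zero part $K$; see [BH98, Chapter 3].

* The Gorenstein property is unchanged on dividing by a regular sequence of linear forms.
* A finite-dimensional such algebra $E$, with top degree $s$, is Gorenstein if and only if $\dim E_s=1$ and all multiplication pairings $E_j\times E_{s-j}\to E_s$ are perfect.

**Reduction to a finite group.** Let $A$ be an LS algebra over the chain. Apply the sorting procedure of Section 2 to a monomial with sum $a$. By (A2) and (A3), the error at each step is a combination of monomials of the same degree with sum $\succ a$. By downward induction on $a$, the monomial equals $[a]$ plus a combination of $[a']$ with $a'\succ a$. In particular,

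$$[a][c]=[a+c]+\text{higher terms}.\tag{3}$$

Let $B$ be the set of paths whose coordinates are all less than $1$. By (1), it is a finite group under coordinatewise addition modulo $1$. Each path is uniquely $a=c+n$ with $c\in B$ and $n\in\mathbb N^{N+1}$. Put

$$f_a=[c]\,[e_0]^{n_0}\cdots[e_N]^{n_N}.$$

By (3), $f_a=[a]+\text{higher terms}$. So the $f_a$ form a basis of $A$, and (3) also holds in this basis. Thus the $[e_i]$ generate a polynomial ring over which $A$ is free, and so they form a regular sequence.

It suffices to decide when $E=A/([e_0],\dots,[e_N])$ is Gorenstein. In $E$, the $f_c$ with $c\in B$ form a basis and all other $f_a$ vanish.

Put $w=(1-1/M_i)_i$. Every $c\in B$ satisfies $c_i\le w_i$ for all $i$. By (1), $(1/M_i)_i$ is a path if and only if $w\in B$.

**Suppose that $w\in B$.** Then $f_w$ spans the top degree of $E$, and $c\mapsto w-c$ permutes $B$. For $c,c'\in B$ of equal degree, (3) gives in $E$

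$$f_c\,f_{w-c'}=\begin{cases}f_w&\text{if }c=c',\\ 0&\text{if }c\succ c'.\end{cases}$$

The pairings have unitriangular matrices, so $E$ is Gorenstein.

**Suppose that $E$ is Gorenstein,** with top degree $s$. Since $\dim E_j=\dim E_{s-j}$, the average degree of an element of $B$ is $s/2$.

By (2), $M_i$ is the least common denominator of the $i$-th coordinates. So the homomorphism $B\to\frac1{M_i}\mathbb Z/\mathbb Z$, $c\mapsto c_i$, is onto. Hence $c_i$ takes the values $0,\frac1{M_i},\dots,w_i$ equally often, and its average is $w_i/2$.

It follows that $s=\sum_i w_i$. An element of $B$ of degree $s$ must therefore be $w$, so $w\in B$. ∎

## 5. Proof of Theorem 3

Now $S$ is arbitrary. We must show that $\operatorname{Tor}^A_i(K,K)$ is concentrated in degree $i$. This section is independent of Sections 3 and 4, and does not use (A3).

Call a linear extension *adapted to* $\tau\in S$ if it lists the elements $\le\tau$ first. Such extensions exist. For any of them, the definition of $\prec$ gives

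$$\max\alpha\le\tau\ \text{ and }\ \max q\not\le\tau\quad\Longrightarrow\quad\alpha\prec q.\tag{4}$$

**Lemma 4.** *Suppose that $\max q\not\le\min p$ and that the standard monomial $\alpha\beta$ occurs in $qp$. Then $\beta\succ p$ for every linear extension.*

*Proof.* If $\beta=p$, then (A2) gives $q\preceq\alpha$ for every extension. This contradicts (4) with $\tau=\min p$.

Suppose that $\beta\prec p$ for some extension, and let $\sigma$ be the last place where they differ. Both have mass one, so $\beta$ has some mass strictly before $\sigma$. Since $\max\alpha\le\min\beta$, all the mass of $\alpha$ lies strictly before $\sigma$. Then $\alpha+\beta\prec p\prec q+p$, contradicting (A2). ∎

**The filtration.** Given a linear extension, list the paths of degree one as $p_1\succ\dots\succ p_n$. Let $F_k$ be the span of the standard monomials whose last factor is one of $p_1,\dots,p_k$. Thus $F_0=0$ and $F_n=A_+$.

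For $\tau\in S$, let $J_\tau$ be the span of the standard monomials whose last factor $q$ has $\max q\not\le\tau$. By (4), $J_\tau$ is one of the $F_k$ for an extension adapted to $\tau$.

We claim that each $F_k$ is an ideal, and that as graded $A$-modules

$$F_k/F_{k-1}\cong (A/J_\tau)(-1),\qquad\text{where }\tau=\min p_k.\tag{5}$$

Assume inductively that $F_{k-1}$ is an ideal, and multiply each standard monomial $m$ by $p_k$.

* If $m\in J_\tau$ has last factor $q$, then $qp_k\in F_{k-1}$ by Lemma 4. Hence $mp_k\in F_{k-1}$.
* As $m$ runs over the other standard monomials, including $1$, the product $mp_k$ runs over the standard monomials ending in $p_k$. These form a basis of $F_k/F_{k-1}$.

So $F_k=F_{k-1}+Ap_k$ is an ideal, and multiplication by $p_k$ maps $A$ onto $F_k/F_{k-1}$ with kernel $J_\tau$. This proves the claim.

**The induction.** We show that $\operatorname{Tor}_i^A(A/F_k,K)$ is concentrated in degree $i$, for all $k$ and all linear extensions at once. This is clear for $i=0$.

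Suppose that it holds for $i$. Then it holds in particular for every $A/J_\tau$. By (5) and the long exact sequence of Tor, $\operatorname{Tor}_i^A(F_k,K)$ is concentrated in degree $i+1$. The exact sequence $0\to F_k\to A\to A/F_k\to0$ embeds $\operatorname{Tor}_{i+1}^A(A/F_k,K)$ in $\operatorname{Tor}_i^A(F_k,K)$. This completes the induction.

Since $A/F_n=K$, the algebra $A$ is Koszul. ∎

The proof also shows that every Schubert quotient $A/J_\tau$ has a linear free resolution over $A$.
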